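# A modular formula for the Welschinger invariants of the blown up plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the purely real Welschinger invariants $W_D$, $c_1\cdot D\ge3$, of the plane blown up at any number $k$ of real points as finite sums of Fourier coefficients of an explicit quotient of theta constants. For every $k\ge9$ we also prove the conjecture of Itenberg, Kharlamov and Shustin on the growth of $W_{nD}$, with exact asymptotics, on an open cone of classes. Every ample class with $c_1\cdot D>0$ enters this cone after the addition of enough cubics through nine of the points.

## 1 Introduction

This paper concerns the signed count of real rational curves on the plane $\mathbb P^2_k$ blown up at $k\ge0$ real points. Let $\Lambda=H_2(\mathbb P^2_k;\mathbb Z)$, with its usual basis $L,E_1,\dots,E_k$. We identify homology with cohomology and put $K=-c_1$. The Welschinger invariant $W_D$ counts real rational $J$-holomorphic curves of class $D$ through $c_1\cdot D-1$ generic real points, with sign given by the parity of the number of solitary nodes [We]. We write $N_D$ for the corresponding Gromov–Witten invariant.

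Itenberg, Kharlamov and Shustin [IKS2] found the logarithmic growth of $N_{nD}$ and conjectured that, for ample $D$,
$$\lim_{n\to\infty}\frac{\log W_{nD}}{n\log n}=c_1\cdot D.\tag{1}$$
One has to assume $c_1\cdot D>0$, since otherwise there is nothing to count. The published results on (1) concern del Pezzo surfaces; see [IKS1, IKS3, IKS4, Br]. For arbitrary $k$, the invariants are determined by Solomon's relations [HS, Ch, CZ], which are quadratic recursions with terms of both signs.

Modular formulas are known for real rational curves on K3 surfaces [KR], and for complex curves with $c_1\cdot D=1$ on $\mathbb P^2_9$ [BL]. We show that $W_D$ is given by such a formula for every $k$.

Put $\theta_2=\sum q^{(n+1/2)^2}$, $\theta_3=\sum q^{n^2}$ and $\theta_4=\sum(-1)^nq^{n^2}$, with $n\in\mathbb Z$. For $p\ge1$ define integers $b_p(n)\ge0$ by
$$\Theta_p=\Big(\frac{\theta_2\theta_3}2\Big)^{p}\,\frac{(\theta_2^2+\theta_3^2)^2}{\theta_4^{\,k+3}}=\sum_n b_p(n)\,q^{n/4}.\tag{2}$$
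They vanish unless $n\ge p$ and $n\equiv p\bmod2$. For $\nu\in\Lambda$, put $B_p(\nu)=0$ if $\nu\cdot L\le0$, and otherwise
$$B_p(\nu)=\sum_{j\mid\nu,\ j>0\text{ odd}}(-1)^{p(j-1)/2}\,j^{p-1}\,b_p(\nu^2/j^2).$$

We also need a change of variables from the complex theory. Let $J_0=1$ and $J_\gamma=\mathrm{ev}_*\big([\overline M_{0,1}(\mathbb P^2_k,\gamma)]^{\rm vir}/(1-\psi)\big)$. Let $f=1+\cdots$ and $\mathbf g$ be the components in $H^0$ and $H^2$ of
$$\sum_\gamma w^\gamma J_\gamma\prod_{j=1}^{c_1\cdot\gamma}(2-4j-4c_1).\tag{3}$$

**Theorem 1.** *Let $k\ge0$, $D\in\Lambda$ and $p=c_1\cdot D-2\ge1$. Then*
$$W_D=\sum_\gamma B_p(D-2\gamma)\cdot[w^\gamma]\ f^{-p}\exp\frac{(D-2\gamma)\cdot\mathbf g}{2f}.\tag{4}$$

The sum is finite, and its term $\gamma=0$ is $B_p(D)$. For the plane the remaining coefficients are modular as well. Let $G_4=1+240Q+\cdots$ and $G_6=1-504Q-\cdots$ be the Eisenstein series of weights 4 and 6.

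**Corollary 1.** *For plane curves of degree $d$, with $k=0$ in* (2),
$$W_d=\sum_{0\le e<d/2}(-1)^e\,B_{3d-2}\big((d-2e)L\big)\cdot[Q^e]\ G_6\prod_{n\ge1}(1-Q^n)^{-12d}.$$

For $d\le5$ only $b_{3d-2}(d^2)$ contributes, and it equals $1,1,8,240,18264$. Next,
$$W_6=2845008+432\cdot1=2845440,\qquad W_7=792570240+420\cdot384=792731520.$$
These are the known values.

For $k\ge9$ put $\delta=3L-E_1-\dots-E_9$.

**Theorem 2.** *For each $k\ge9$ there is $\varepsilon_k>0$ with the following property. Suppose that $\lambda=c_1\cdot D>0$, that $D\cdot E_i>0$ for $i\ge10$, and that $(D\cdot\delta)^2<\varepsilon_kD^2$. Then*
$$W_{nD}\sim C\,(\lambda n)!\,R^n\,n^{-(k+7)/2}\qquad(n\to\infty)$$
*for some $C,R>0$. In particular $\log W_{nD}=\lambda n\log n+O(n)$.*

Thus, if $D$ is any ample class with $c_1\cdot D>0$, then (1) holds for $D+h\delta$ for all large $h$. Adding $h\delta$ does not change the number of point conditions. We do not prove (1) for all ample classes.

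The proofs use Dubrovin's periods of quantum cohomology [Du], which Milanov [Mi] studied for the plane. The link between the open WDVV equations and Dubrovin's superpotential is known; see [Al, Alm]. The main step here is to replace a power of a multivalued period by an automorphic form with the same pole, and to construct this form by Borcherds' singular theta lift [Bo]. For $k=0$ this is reminiscent of Zagier's formulas for traces of singular moduli [Za].

## 2 Periods of the blown up plane

This section contains four auxiliary statements. We use the following standard facts [MS]. The numbers $N_\gamma$ are nonnegative. Classes with $N_\gamma\ne0$ satisfy $c_1\cdot\gamma\ge1$ and $\gamma^2\ge-1$, and two distinct such classes intersect nonnegatively. In particular, such a class $dL-\sum m_iE_i$ is either some $E_i$ or has $d>0$ and $0\le m_i\le d$.

**Lemma 1.** *Let $k\ge9$. The only classes with $N_\gamma\neq0$ and $\delta\cdot\gamma\le0$ are $E_{10},\dots,E_k$. For $\ell\ge1$, the sum of $N_\gamma$ over the classes with $c_1\cdot\gamma\le3$, $L\cdot\gamma=d$, $\delta\cdot\gamma=\ell$ is at most $C^\ell e^{2\pi\sqrt{d\ell}}$, where $C=C(k)$.*

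**Proof.** The first claim follows from $\delta\cdot\gamma=c_1\cdot\gamma+\sum_{i\ge10}m_i$. For divisors $a,b$ and $c_1\cdot\gamma\ge2$, the WDVV equation gives (compare [GP])
$$\big[2(ab)(a\gamma)(b\gamma)-a^2(b\gamma)^2-b^2(a\gamma)^2\big]N_\gamma=\frac12\sum_{\gamma_1+\gamma_2=\gamma}\binom{c_1\gamma-2}{c_1\gamma_1-1}N_{\gamma_1}N_{\gamma_2}(\gamma_1\gamma_2)\big[(a\gamma_1)(b\gamma_2)-(a\gamma_2)(b\gamma_1)\big]^2.$$
All terms on the right are nonnegative. Taking $(a,b)=(L,E_i)$ and keeping the terms containing $N_{E_i}$, we get $N_\gamma\ge(m_i+1)N_{\gamma-E_i}$ for $d>0$, $m_i\ge0$. Hence $N_\gamma\le N_{\gamma'}/\prod_{i\ge10}m_i!$, where $\gamma'$ is the projection to $\mathbb P^2_9$. Since $\sum_{i\ge10}m_i\ge\ell-3$, it suffices to prove the stated bound for
$$\mathcal N(d,\ell)=\frac{\ell^3}{(\ell-1)!}\sum N_{\gamma'},$$
summed over the classes on $\mathbb P^2_9$ with $L\cdot\gamma'=d$, $\delta\cdot\gamma'=\ell$.

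On $\mathbb P^2_9$ take $(a,b)=(L,\delta)$. The coefficient on the left is $6d\ell-\ell^2\ge\ell^2$. With $r=1+d/\ell$, we obtain for $\ell\ge2$
$$\mathcal N(d,\ell)\le\sum\mathcal N(d_1,\ell_1)\,\mathcal N(d_2,\ell_2)\,r_1^3r_2^3 .$$
A class with $\ell=1$ is an exceptional class plus $h\delta$, with $3h\le d$. Its invariant is $[q^h]\prod(1-q^n)^{-12}\le e^{\pi\sqrt{8h}}$ by [BL]. Thus $\mathcal N(d,1)\le9(1+d)^9e^{\pi\sqrt{8d/3}}$.

Iteration bounds $\mathcal N(d,\ell)$ by a sum over at most $(4er)^\ell$ binary trees with $\ell$ leaves, with $d$ distributed among the leaves. Each tree contributes at most $9^\ell e^{\pi\sqrt{8d\ell/3}}\prod_vr_v^{12}$. For any $t>0$, the maximal subtrees with $r_v\ge t$ are disjoint and have at most $(d+\ell)/t$ leaves in total. So the $j$th largest $r_v$ is at most $2(d+\ell)/j$, and $\prod r_v\le(er)^{2\ell}$. Since $\sqrt{8/3}<2$ and $\log r=o(\sqrt r)$, the bound follows. $\square$

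Write $z^\beta=y^d\prod x_i^{m_i}$ for $\beta=dL-\sum m_iE_i$, and put $\partial_az^\beta=(a\cdot\beta)z^\beta$. Let $*$ be the small quantum product with Novikov monomials $z^{2\gamma}$. By Lemma 1 it converges for bounded $x_i\neq0$ and small $y$, for every $k$. Let $\mathrm{Gr}$ act on $H^{2j}$ as multiplication by $j-\frac12$.

Consider the following compatible system for a linear functional $I(s,z)$ on $H^*(\mathbb P^2_k)$, where a dot denotes $\partial/\partial s$:
$$\partial_aI(b)=2\dot I(a*b),\qquad \dot I(sb+c_1*b)=I(\mathrm{Gr}\,b).\tag{5}$$
This is Dubrovin's second structure connection. It is homogeneous for $\deg s=2$ and $\deg z^\beta=c_1\cdot\beta$. We call the functions $I(1)$ *periods*.

Put $w^\gamma=e^{-t\cdot\gamma}=z^{2\gamma}(4s)^{-c_1\cdot\gamma}$ and $\xi_i=x_i\sqrt s$. Let $J_0(b)=b$ and $J_\gamma(b)=\mathrm{ev}_{1*}\big(\mathrm{ev}_2^*b/(1-\psi_1)\big)$, computed on the virtual class of $\overline M_{0,2}(\mathbb P^2_k,\gamma)$. Then $J_\gamma(1)=J_\gamma$. The quantum differential equation reads
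$$(a+a\cdot\gamma)J_\gamma(b)=\sum_{\gamma_1}J_{\gamma-\gamma_1}\big((a*b)_{\gamma_1}\big).$$
It shows that only sums of classes with nonzero $N_\gamma$ occur in (3). It also shows that
$$\mathbf I(b)=s^{j-1/2}e^{-t}\sum_\gamma w^\gamma J_\gamma(b)\,\frac{4^{c_1\cdot\gamma}\,\Gamma(\frac12-c_1)}{\Gamma(\frac12+j-c_1-c_1\cdot\gamma)},\qquad b\in H^{2j},$$
is a fundamental solution of (5). The series converges when the variables $w^{E_i}$ and $w^{L-\sum E_i}$ are small, because (5) has logarithmic poles in these variables.

The quadratic form $b\mapsto\int\mathrm{Gr}^{-1}b\cup(s+c_1)*\mathrm{Gr}^{-1}b$ is flat. This follows by differentiation, since $\mathrm{Gr}-\frac12$ is skew for the Poincaré pairing. The term $\gamma=0$ shows that $\mathbf I$ carries this form to $v_1^2-2v_0v_2$, where $v_j\in H^{2j}$. As the form vanishes at $b=1$, we have
$$\mathbf I(1)=c\,e^{-\omega},\qquad c=s^{-1/2}f,\qquad\omega=t-\mathbf g/f.$$

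Put $\kappa=k+3$ and $\tau=K/2+\mathrm i\omega/2\pi$. For $v=(r,\alpha,r')$ in the lattice $V=\mathbb Z\oplus\Lambda\oplus\mathbb Z$, define
$$\Delta(v)=rr'-\alpha^2,\qquad u_v=-\frac\pi2\,c\,(r\tau^2-2\alpha\cdot\tau+r').$$
The functions $u_v$ span the space of periods. For $v_*=(2,K,6)$ we have
$$\Delta(v_*)=\kappa,\qquad u_{v_*}=\frac c{4\pi}(\omega^2-\kappa\pi^2).\tag{6}$$

For $k=0$ one has $f=\sum\frac{(6d)!}{(3d)!\,d!^3}(-w^L)^d$. The classical uniformization of this series (see also [Mi]) gives, with $Q=e^{2\pi\mathrm i\tau}$,
$$w^L=-\eta^{24}/G_4^3,\qquad f=G_4^{1/2}.\tag{7}$$

**Lemma 2.** *In the frame $1,L,\mathrm{pt},x_1E_1,\dots,x_kE_k$, the system* (5) *has no poles along the hyperplanes $x_i=0$. On $x=0$ it is the direct sum of the system of the plane and a trivial system. A period is determined by its restriction to $x=0$, which is a period of the plane, and by its derivatives in the $x_i$ at $x=0$, which are constants.*

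**Proof.** The only polar term of the product in $x_i$ is the term $x_i^{-2}E_i$ of $E_i*E_i$. Hence the row and column of $(s+c_1*)^{-1}$ corresponding to $E_i$ are divisible by $x_i^2$, with diagonal entry $-x_i^2+O(x_i^4)$. Moreover $E_i*b=O(x_i^2)$ for $b=L,\mathrm{pt},E_j$ with $j\ne i$, and $E_i*E_i=-(s+c_1)*E_i+O(1)$.

Substitute this into $\partial_aI(b)=2I\big(\mathrm{Gr}(s+c_1*)^{-1}(a*b)\big)$. In the new frame all coefficients are regular, and those of $\partial_{E_i}=x_i\partial/\partial x_i$ vanish on $x_i=0$. On $x=0$ the system splits as claimed, and $\partial I(1)/\partial x_i=-I(x_iE_i)$. $\square$

Let $j=0$, or $j=9\le k$, and put $A=3L-E_1-\dots-E_j$. A prime on a class denotes its projection to the span of $L,E_1,\dots,E_j$. Define $\omega^0$ by
$$(\omega^0)'=t',\qquad\cosh(\omega^0\cdot E_i/2)=\xi_i\quad(i>j).\tag{8}$$
We continue the periods by first moving the $\xi_i$, $i>j$, while $w^L$ is very small, and then moving $t'$.

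**Lemma 3.** *Let $(\xi_i)_{i>j}$ range over a compact subset of the universal cover of $\{\xi_i^2\ne1\}$. There is $\varepsilon_0>0$ such that, if $Z\ge1/\varepsilon_0$ and*
$$\sum_{A\cdot\gamma>0,\ c_1\cdot\gamma\le3}N_\gamma\,(1+L\cdot\gamma)^3\,|w^\gamma|\,Z^{A\cdot\gamma}\le\varepsilon_0,\tag{9}$$
*then $c\sqrt s=1+O(1/Z)$ and $\omega=\omega^0+O(1/Z)$, uniformly. In this region $(c,\omega)$ has the same monodromy as $(s^{-1/2},\omega^0)$.*

**Proof.** Let $\mathbf I^0$ be the part of $\mathbf I$ with $A\cdot\gamma=0$. Only multiples of the $E_i$, $i>j$, contribute. The quantum differential equation gives $J_{nE_i}\equiv(-1)^{n-1}E_i/(n\cdot n!)$ modulo $H^4$. The corresponding part of $\mathbf g\cdot E_i$ is $\sum\binom{2n}n(2\xi_i)^{-2n}/n$. Therefore $\mathbf I^0(1)=s^{-1/2}e^{-\omega^0}$.

Normalize $s=1$ and replace $w^\gamma$ by $\zeta^{A\cdot\gamma}w^\gamma$. Then
$$\zeta\partial_\zeta\mathbf I=\mathbf I\circ\mathrm{Gr}\,(1+c_1*)^{-1}(A*).$$
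Use the frame in which $E_i$ is replaced by $x_iE_i$ for $i>j$. By (9) and the proof of Lemma 2, the coefficient matrix is holomorphic and uniformly bounded on $|\zeta|\le Z$. At $\zeta=0$ it raises the cohomological degree, so it is nilpotent.

The Frobenius method gives $\mathbf I=\mathbf I^0\circ\mathsf T(\zeta)$, where $\mathsf T$ is single-valued and holomorphic in all variables, $\mathsf T(0)=1$, and $\mathsf T(1)=1+O(1/Z)$. Finally, $e^{t'}\mathbf I^0$ depends only on the $\xi_i$ and is bounded. $\square$

We define the *principal branch* near $x=0$ as follows. Take $s,y>0$ with $y$ small. Decrease each $\xi_i$ to $0$, passing $\xi_i=1$ on the side for which (8) gives $\tau\cdot E_i=-\frac1\pi\arcsin\xi_i$. Then let $s$ decrease to $0$. Comparing asymptotics as $y\to0$, Lemmas 2 and 3 give
$$u_v|_{x=0}=\text{the plane period of }(r,(\alpha\cdot L)L,r'),\qquad\frac{\partial u_v}{\partial x_i}\Big|_{x=0}=\alpha\cdot E_i.\tag{10}$$
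By (7), at $s=x=0$ we have $\tau=\rho L$, where $\rho=(-3+\mathrm i\sqrt3)/2$.

Now put
$$\Omega=\sum_\beta W_\beta\,z^\beta\frac{u^{c_1\cdot\beta-1}}{(c_1\cdot\beta-1)!}.$$
The series $s=2\Omega_u$ equals $2y(u+\sum x_i)$ plus terms of degree at least four in $(u,x)$. It therefore has a formal inverse $u(s,z)$.

**Lemma 4.** *The series $u(s,z)$ converges near $s=x=0$ and equals the principal branch of $u_{v_*}$.*

**Proof.** The case $k=0$ follows from $k=1$ by putting $x_1=0$, so let $k\ge1$. Let $\Omega'=\sum W'_\beta z^\beta u^{c_1\cdot\beta-3}/(c_1\cdot\beta-3)!$, where $W'_\beta$ is the invariant with one pair of conjugate points. The first relation of [CZ, Theorem 1], with $l=1$, says that for divisors $a,b$
$$\Omega_{au}\Omega_{bu}-\Omega_{ab}\Omega_{uu}=(ab)\,\Omega'_u-\sum_{c_1\gamma=1}N_\gamma(a\gamma)(b\gamma)z^{2\gamma}\,\Omega_{\gamma u}+\sum_{c_1\gamma=2}N_\gamma(a\gamma)(b\gamma)z^{2\gamma}.$$
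Subscripts denote derivatives. Regard
$$I(1)=u,\qquad I(a)=-\Omega_a,\qquad I(\mathrm{pt})=\Omega'$$
as functions of $(s,z)$. By the chain rule, the first equation of (5) holds for $b=1$, and for $b\in H^2$ it is the displayed relation.

Let $\mathcal E_a$ be the defect of this equation for $b=\mathrm{pt}$. The operators $I\mapsto\partial_aI-2\dot I\circ(a*)$ commute. Hence $(a'b)\dot{\mathcal E}_a=(ab)\dot{\mathcal E}_{a'}$ and $\partial_{a'}\mathcal E_a=\partial_a\mathcal E_{a'}$. Since $k\ge1$, we get $\dot{\mathcal E}_a=0$, and homogeneity gives $3\mathcal E_a=\partial_a\mathcal E_{c_1}$. Subtracting $\mathcal E_{c_1}/3$ from $I(\mathrm{pt})$ thus removes the defect. The second equation of (5) then expresses homogeneity. So $u$ is a formal period, and it converges by Lemma 2.

At $x=0$ we have $\partial u/\partial x_i=-1=K\cdot E_i$ and $u=s/2y+O(s^4)$. By (7), a period of the plane is determined by its 2-jet at $s=0$. In view of (10), it remains to find this jet for $u_{v_*}$ when $k=0$.

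The stabilizer of $\rho$ multiplies both $s$ and $\eta^4(\tau^2+3\tau+3)$ by cube roots of unity, so the jet is linear. On the vertical line through $\rho$,
$$s=\tfrac14y^{2/3}G_4/|\eta|^8,\qquad c=2y^{-1/3}|\eta|^4.$$
At $\rho$ we have $\omega=\pi\sqrt3$ and $dG_4/d\omega=G_6/3=8\sqrt3\,|\eta|^{12}$. Now (6) gives $du_{v_*}/ds=1/2y$. $\square$

## 3 Proof of Theorem 1 and Corollary 1

Let $\mathcal H$ be the set of pairs $(c,\tau)$ with $c\ne0$, $(\operatorname{Im}\tau)^2>0$ and $L\cdot\operatorname{Im}\tau>0$. Put
$$\mathcal C=\{v\in V:\ r\equiv r'\equiv2\bmod4,\ \ \alpha\equiv K\bmod2\}.$$
Let $\Gamma$ be the group of isometries of $(V,\Delta)$ that preserve $\mathcal H$ and fix each element of $\mathcal C/4V$.

The group $\Gamma$ contains the translations of $\tau$ by $2\Lambda$. It also contains the reflection in any $e=(r,\alpha,r')$ with $\Delta(e)=1$ and $r$ or $r'$ odd. Indeed, this reflection changes a vector of $\mathcal C$ by a multiple of $e$, with coefficient congruent to $2(r+r'+\alpha^2)\equiv0$ modulo 4.

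For real classes $Y,Y_1$ with $Y^2>0$, let $Y_1^\perp$ be the component of $Y_1$ orthogonal to $Y$, and put $|Y_1^\perp|^2=-(Y_1^\perp)^2\ge0$. Then
$$\operatorname{Re}(Y+\mathrm iY_1)^2=Y^2+|Y_1^\perp|^2-\frac{(\operatorname{Im}(Y+\mathrm iY_1)^2)^2}{4Y^2}.\tag{11}$$
In particular, if $r\neq0$ and $u_v=0$, then $(\operatorname{Im}\tau)^2\le\Delta(v)/r^2$.

Call a meromorphic function $\mathcal K$ on $\mathcal H$ *admissible of weight $p$* if it satisfies the following conditions.

- It is $\Gamma$-invariant and homogeneous of degree $-p$ in $c$.
- Near each point, subtract the terms $u_v^{-p}$ with $v\equiv v_*\bmod4V$ and $\Delta(v)=\kappa$ that are singular there. The difference has poles only on divisors $u_v=0$ with $v\in\mathcal C$ and $0<\Delta(v)<\kappa$.

**Lemma 5.** *Let $\mathcal K$ be admissible of weight $p\ge1$, and let $c_1\cdot D=p+2$. Fix $|s|>0$ and $|\xi_i|\ne0,1$. For small $|y|>0$, the function $\mathcal K$ is single-valued and holomorphic near the corresponding torus in $(s,z)$, and*
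$$W_D=\tfrac12(p-1)!\,\big\langle z^{-D}s\,\mathcal K\big\rangle,$$
*where the brackets denote the mean over this torus.*

**Proof.** Assume first that the $|\xi_i|$ are distinct. For $z$ on its torus, we study $\mathcal K$ in the disc bounded by the $s$-circle. For small $y$, the zeros of $\det(s+c_1*)$ are simple. They lie near the points $x_i^{-2}$ and, on the scale $|y|^{2/3}$, near the three roots of $s^3=-27y^2$.

*The monodromy lies in $\Gamma$.* Apply Lemma 3 with $j=0$. The monodromy around the zero near $x_i^{-2}$ is the reflection in a vector $(0,E_i,r')$ with $r'$ odd. Loops in $z$, with $s$ fixed on the boundary circle, act by translations in $2\Lambda$.

By (7), (10) and Lemma 2, the other three zeros correspond to elliptic points of order two of $PSL_2(\mathbb Z)$. They give reflections in vectors $(r,aL,r')$ with $rr'-a^2=1$. Here $r$ or $r'$ is odd.

*The periods stay in $\mathcal H$.* First remove small discs around the zeros. If $|s|\ge C|y|^{2/3}$ with $C$ large, Lemma 3 shows that $L\cdot\operatorname{Im}\tau$ is large and the $\tau\cdot E_i$ are bounded. If $|s|\le C|y|^{2/3}$, rescale so that $|y|=1$. Then $x$ tends to $0$, and $(c,\tau)$ tends to the period point of the plane.

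At a zero $s_1$, the residue of (5) is $\mathrm{Gr}$ composed with a self-adjoint projector of rank one. Its trace is $\frac12$. So each period has the form $P_1+P_2\sqrt{s-s_1}$ with $P_1,P_2$ holomorphic. The maximum principle for $P_1,P_2$ extends the approximations above to the removed discs. For the zeros near $x_i^{-2}$, apply it to the components of $e^{t'}\mathbf I(1)$.

It follows that $\mathcal K$ is a single-valued meromorphic function on the whole disc.

*There is only one pole.* By (11), there are no poles with $|s|\ge C|y|^{2/3}$. The polar divisors are locally finite in $\mathcal H$. So in the remaining region we need only consider those which meet the locus where all $\tau\cdot E_i=0$. For such a vector $v\in\mathcal C$, the number
$$rr'-(\alpha\cdot L)^2=\Delta(v)-\sum(\alpha\cdot E_i)^2$$
is positive, congruent to $3$ modulo 4, and at most $\kappa-k=3$. Hence $\Delta(v)=\kappa$, all $\alpha\cdot E_i=\pm1$, and $\tau\cdot L$ is $SL_2(\mathbb Z)$-equivalent to $\rho$.

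By (7), the pole lies near $s=0$. There we may use the principal branch, continued in $\arg y$. Then $(r,\alpha\cdot L,r')=\pm(2,-3,6)$, and $v\equiv v_*\bmod4V$ forces $v=v_*$.

By Lemma 4, the residue theorem now gives
$$\frac1{2\pi\mathrm i}\oint\mathcal K\,ds=\operatorname{Res}_{u=0}u^{-p}\,ds=\frac2{(p-1)!}\sum_{c_1\cdot\beta=p+2}W_\beta z^\beta .$$
This proves the formula. If some $|\xi_i|$ coincide, perturb them slightly. By Lemma 3 and Cauchy's theorem, the mean does not change. $\square$

**Lemma 6.** *For $p\ge1$, the series*
$$\frac{2^{p+3}}{(p-1)!}\;c^{-p}\sum_\nu B_p(\nu)\,e^{-\nu\cdot\omega/2}$$
*extends to an admissible function of weight $p$.*

**Proof.** We use Borcherds' theorem [Bo, Theorem 14.3], with the singularities computed in its proof. Let $M$ be an even lattice of signature $(2,k+1)$. Let
$$F=\sum_{v\in M'/M}\sum_na_v(n)\,e^{2\pi\mathrm in\sigma}\,\mathfrak e_v$$
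be a weakly holomorphic modular form of weight $p+1-(k+1)/2$ for the Weil representation, and put $a(v)=a_v(\langle v,v\rangle/2)$. Its lift $\Psi(\mathcal Z)$ is meromorphic on the cone over the period domain and homogeneous of degree $-p$. The lift is equivariant for isometries of $M$ preserving that domain. Its singular part is
$$\frac{(p-1)!}2\sum_{\langle v,v\rangle<0}a(v)\,\big(-2\pi\mathrm i\langle v,\mathcal Z\rangle\big)^{-p}.$$
If $e_0\in M$ is primitive isotropic and $\langle\mathcal Z,e_0\rangle=1$, then near this cusp
$$\Psi=\text{const}+\sum_{j\ge1}j^{p-1}\sum_va(v)\,e^{2\pi\mathrm ij\langle v,\mathcal Z\rangle}.$$
Here $v$ runs over the elements of $(M'\cap e_0^\perp)/\mathbb Ze_0$ that are positive on the relevant Weyl chamber. For $p\ge2$, the constant is a linear combination of the $a(v)$ with $v\in\mathbb Qe_0$.

Take $M=4V$ with $\langle v,v\rangle=-\Delta(v)/4$. Then $M'=2\mathbb Z\oplus\Lambda\oplus2\mathbb Z$ and $|M'/M|=4^{k+2}$. Put $e_0=(0,0,-4)$ and $\mathcal Z=2(1,\tau,\tau^2)$, so that $\langle v,\mathcal Z\rangle=u_v/2\pi c$. Put $q=e^{\pi\mathrm i\sigma}$.

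*The input form.* Fix $\beta\in\Lambda/2\Lambda$ with $\beta^2\equiv p\bmod2$. Let $h_\beta$ be the part of (2) with $n\equiv\beta^2\bmod4$. It is obtained by replacing $(\theta_2^2+\theta_3^2)^2$ by $\theta_2^4+\theta_3^4$ or by $2\theta_2^2\theta_3^2$, and it has the required weight. Interchanging $\theta_2$ and $\theta_4$ in $h_\beta$ gives
$$g_\beta=2^{1-p-\kappa}q^{-\kappa/4}(1+\cdots),$$
where the bracket is a series in $q^2$. Define
$$\phi_\beta=\sum_{a\in\Lambda/2\Lambda}(-1)^{\beta\cdot a}\,\mathfrak e_{v_*+(0,2a,0)},\qquad F_0=g_\beta\,\phi_\beta .$$

Let $S,T$ be the standard generators of $Mp_2(\mathbb Z)$. Since $\Delta\equiv\kappa\bmod8$ on $\mathcal C$, the function $F_0$ is $T$-invariant. It is $S^2$-invariant because $v\mapsto-v$ multiplies $\phi_\beta$ by $(-1)^{\beta\cdot K}=(-1)^p$. Jacobi's transformation and the finite Fourier transform give
$$F_0|S=\frac\zeta2\,h_\beta\sum_{v\in M'/M,\ \alpha\equiv\beta\ (2)}e^{2\pi\mathrm i\langle v_*,v\rangle}\mathfrak e_v,\qquad|\zeta|=1.$$
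This is $T^2$-invariant, by the choice of the exponents in $h_\beta$. So $F_0$ is invariant under the preimage of $\Gamma_0(2)$, and $F=F_0+F_0|S+F_0|ST$ is modular for $Mp_2(\mathbb Z)$. It is fixed by $\Gamma$, since $\phi_\beta$ is. Its principal part is that of $F_0$.

*The Fourier expansion.* For $v=(0,\nu,r')$, we have $a(v)=\zeta\,\mathrm i^{K\cdot\nu-r'}b_p(\nu^2)$ if $\nu\equiv\beta$, and $a(v)=0$ otherwise. Also
$$e^{2\pi\mathrm ij\langle v,\mathcal Z\rangle}=\mathrm i^{\,j(K\cdot\nu-r')}e^{-j\nu\cdot\omega/2}.$$
Summing over $r'\in\{0,2\}$ removes the even $j$ and gives
$$\Psi=2(-1)^p\zeta\,\Psi_\beta,\qquad\Psi_\beta=\sum_{\nu\equiv\beta}B_p(\nu)\,e^{-\nu\cdot\omega/2}.$$
The constant term is absent for $p\ge2$ because $b_p(0)=0$. For $p=1$ it is absent because $\beta\ne0$ and translation of $\tau$ by $a\in\Lambda$ multiplies $\Psi$ by $(-1)^{\beta\cdot a}$.

*The poles.* They lie on the divisors $u_v=0$ with $v\in\mathcal C$ and $0<\Delta(v)\le\kappa$. A pair $\pm v$ with $\Delta(v)=\kappa$ contributes
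$$\zeta'\,(p-1)!\,2^{-p-\kappa}\,\phi_\beta(v)\,u_v^{-p}$$
to $c^{-p}\Psi_\beta$, where $|\zeta'|=1$ and $\zeta'$ does not depend on $v$.

The behaviour of (2) as $q\to1$ gives $b_p(n)\le Cn^Ce^{\pi\sqrt{\kappa n}/2}$. So $\Psi_\beta$ converges for real $\omega$ in the forward cone with $\omega^2>\kappa\pi^2$. Let $\omega$ approach a generic point of the boundary. The terms with $j=1$ are nonnegative, and the sum of the others stays bounded. By (6), this forces $\zeta'=1$.

Finally, sum over the $2^k$ classes $\beta$. The sum of the $\phi_\beta(v)$ is $2^k$ for $v\equiv v_*$, and vanishes unless $\pm v\equiv v_*$. Since $2^{k-\kappa}=\frac18$, the lemma follows. $\square$

**Proof of Theorem 1.** Apply Lemma 5 to the function of Lemma 6, on a torus where all $|\xi_i|$ are large. For small $y$, the series $f^{-1}$ and $\mathbf g$ and the Fourier series converge uniformly there. We get
$$W_D=\Big\langle w^{-D/2}f^{-p}\sum_\nu B_p(\nu)\,w^{\nu/2}\,e^{\nu\cdot\mathbf g/2f}\Big\rangle .$$
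Termwise integration gives (4). $\square$

**Proof of Corollary 1.** In the last formula change the variable from $w^L$ to $Q=-e^{-\omega\cdot L}$. Use (7) and $d\log w^L=(G_6/G_4)\,d\log Q$. The powers of $G_4$ cancel. $\square$

**Remark.** Let $D=dL-\sum m_iE_i$ with all $m_i\ge0$. By (8) and Jacobi's triple product, the terms of (4) with $\gamma\cdot L=0$ and $j=1$ add up to
$$[q^{d^2/4}]\ \Big(\frac{\theta_2\theta_3}2\Big)^p\frac{(\theta_2^2+\theta_3^2)^2}{\theta_4^3}\prod_iM_{m_i},$$
where
$$\sum_mM_mX^m=\prod_{n>0\text{ odd}}\Big(1+\frac{q^nX^2}{(1-q^n)^2}\Big)+\frac{\theta_2\theta_3}2\,X\prod_{n>0\text{ even}}\Big(1+\frac{q^nX^2}{(1-q^n)^2}\Big).$$
So each multiple point contributes one of MacMahon's divisor series [AR], and this part of (4) is nonnegative. For $4L-2E_1$ and $5L-2E_1$ there are no other terms, and one finds $48$ and $4584$.

## 4 Growth of the Welschinger invariants

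**Proof of Theorem 2.** We use Lemma 3 with $j=9$. Throughout, the index $i$ runs from $10$ to $k$. Put $m_i=D\cdot E_i$ and
$$\ell=D\cdot\delta=\lambda+\sum m_i,\qquad\mu_0=\pi\sqrt{12/D'^2},\qquad\varepsilon=\mu_0\ell .$$
By hypothesis we may take $\varepsilon$ as small as we wish. Until the last step, constants depend only on $k$, and $o(\cdot)$ refers to $\varepsilon\to0$.

The right side of (4) is invariant under the Cremona group of the first nine points. Modulo $\delta$, this group contains the translations $a\mapsto a+(a\cdot\delta)\alpha$ with $\alpha\in\Lambda'\cap\delta^\perp$. We may therefore assume $D'=h\delta+\ell D_0$, where $D_0$ lies in a fixed compact set and $D_0\cdot\delta=1$. Then $\mu_0h=(6\pi^2+o(1))/\varepsilon$.

*Step 1: the complex corrections are small.* Let $|\mu/\mu_0-1|\le\frac1{100}$ and $|\xi_i|\le\frac12$. Let $\operatorname{Re}t'$ be within distance $\varepsilon^2$ of the ray $\mu D'+\mathbb R_{\ge0}L$.

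If $N_\gamma\ne0$ and $\delta\cdot\gamma>0$, then $\gamma'+\delta$ lies in the forward cone. So does $D_0-L/4+C\delta$ for a suitable $C$. Their product is positive, which gives $D_0\cdot\gamma\ge\frac14L\cdot\gamma-O(\delta\cdot\gamma)$. Hence
$$|w^\gamma|\le\exp\Big(-\frac{2\varepsilon}9\,L\cdot\gamma-\frac{53}\varepsilon\,\delta\cdot\gamma\Big).$$
Since $2\pi\sqrt{ab}\le\varepsilon a/5+50b/\varepsilon$, Lemma 1 shows that (9) holds with $Z=e^{2/\varepsilon}$.

Put $U_v=4\pi\sqrt s\,u_v$ and $U=U_{v_*}$, on the branch where $\tau\cdot E_i$ is close to $-\frac1\pi\arcsin\xi_i$. By (6) and Lemma 3,
$$U=t'^2+4\sum\arccos^2\xi_i-\kappa\pi^2+\mathcal R(t',\xi).\tag{12}$$
For $|t'|\le\varepsilon^{-2}$, Cauchy's estimates show that $\mathcal R$ and its first two derivatives are $O(e^{-1/\varepsilon})$ on a slightly smaller region. Since (5) has real coefficients, $\mathcal R$ is real for real $t',\xi$. Note that $4\arccos^2\xi=\pi^2-4\pi\xi+O(\xi^2)$.

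*Step 2: a real critical point.* For each $\mu$, the equations
$$t'=\mu D'-\tfrac12\nabla_{t'}\mathcal R,\qquad\xi_i=-4\mu m_i\big/\partial_{\xi_i}U$$
define a contraction of the real box $|t'-\mu D'|\le\varepsilon^3$, $0\le\xi_i\le\varepsilon$. At its fixed point, $U-4\mu\lambda=\mu^2D'^2-12\pi^2+O(\varepsilon)$. This changes sign as $\mu$ varies.

So we obtain a real point $(t_*,\xi_*)$, with all $\xi_{*i}>0$, at which $U=U_0:=4\mu\lambda\in(0,1)$. It is a critical point of
$$\Phi=\tfrac12D'\cdot t'-\sum m_i\log2\xi_i-\lambda\log U .$$
For $\sigma\ge0$, let $\mathbb T_\sigma$ be the torus in $(s,z)$ given by $|s|=1$ and
$$t'=Y+\mathrm iY_1,\qquad Y=t_*+\sigma L,\qquad\xi_i=\xi_{*i}e^{\mathrm i\phi_i},\quad|\phi_i|\le\pi.$$
On it $Y^2\ge12\pi^2-o(1)$, and the periods lie in $\mathcal H$.

*Step 3: only one family of periods can be small.* For large $p$, the Poincaré series
$$\mathcal K=\sum_{v\equiv v_*\ (4V),\ \Delta(v)=\kappa}u_v^{-p}$$
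converges normally away from its poles. Indeed, locally $|u_v|\ge\text{const}\cdot\|v\|$ for all but finitely many of these $v$. It is clearly admissible.

Suppose one of its terms has $|U_v|\le1$ at a point of $\mathbb T_\sigma$. We have
$$U_v=\frac r2\,c\sqrt s\,\Big(\tilde\omega^2-\frac{4\pi^2\kappa}{r^2}\Big),\qquad\tilde\omega=-2\pi\mathrm i\,(\tau-\alpha/r).$$
Put $\Sigma=4\pi^2\sum(\alpha\cdot E_i)^2/r^2$. Since $\tau\cdot E_i=O(\varepsilon)$, we have $\tilde\omega^2=\tilde\omega'^2+\Sigma+O(\varepsilon\sqrt\Sigma+\varepsilon^2)$. Applying (11) to $\tilde\omega'$ shows first that $\Sigma$ is bounded, and then that
$$12\pi^2-o(1)\le(\operatorname{Re}\tilde\omega')^2+|(\operatorname{Im}\tilde\omega')^\perp|^2\le\frac{4\pi^2}{r^2}\Big(\kappa-\sum(\alpha\cdot E_i)^2\Big)+4.\tag{13}$$

The $k-9$ numbers $\alpha\cdot E_i$ are odd. So (13) forces $r=\pm2$ and $\alpha\cdot E_i=\pm1$, that is, $v=(\pm2,K+4a,r')$ with $a\in\Lambda'$. These vectors form the orbit of $v_*$ under the monodromy of $\mathbb T_\sigma$. Indeed, by Lemma 3 this monodromy is generated by the translations in $2\Lambda'$ and by
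$$(c,\ \tau',\ \tau\cdot E_i)\mapsto(-c,\ \tau'+K',\ -\tau\cdot E_i).$$
It therefore suffices to study $U$, with $Y_1$ ranging over all of $\Lambda'_{\mathbb R}$. If $|U|\le1$, then (13) also gives $\sigma\le1$ and $|t'|=O(1/\varepsilon)$, so the estimates for $\mathcal R$ apply.

*Step 4: $|U|$ is smallest at the real point.* Let $U_\sigma$ be the value of $U$ at $Y_1=\phi=0$. By (12), $U_\sigma\ge U_0$ for $0\le\sigma\le1$. Put
$$P=|Y_1^\perp|^2+\sum\xi_{*i}\phi_i^2,\qquad b=2Y\cdot Y_1 .$$
In a fixed Euclidean norm, $|Y_1|^2\le C\varepsilon^{-2}(P+b^2)$. The first variation of $\mathcal R$ in $(Y_1,\phi)$ at the real point is purely imaginary. Hence (11) and (12) give
$$\operatorname{Re}U\ge U_\sigma+\frac P2-\frac{b^2}{100},\qquad\operatorname{Im}U=b+o\big(|b|+\sqrt P\big).$$
If $|U|\le1$, then $|U|\ge\operatorname{Re}U+\frac12(\operatorname{Im}U)^2$. Therefore
$$|U|\le1\quad\Longrightarrow\quad|U|\ge U_0+\tfrac15(P+b^2).\tag{14}$$

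*Step 5: Laplace's method.* By Steps 3 and 4, $\mathcal K$ has no pole on any $\mathbb T_\sigma$. Lemma 5 applies for large $\sigma$, so its formula also holds on $\mathbb T_0$. Take the class $nD$, so that $p=\lambda n-2$. Unfolding the orbit of $v_*$, we obtain
$$W_{nD}=C_0\,(p-1)!\,(2\pi)^p\Big(\int_{|U|\le1}e^{n\Phi}\,U^2\,dY_1\,d\phi+O\big(e^{n\Phi_*}U_0^{\lambda n}\big)\Big).$$
Here $C_0>0$ and $\Phi_*=\Phi(t_*,\xi_*)$. The error term collects all terms with $|U_v|>1$, and it is negligible because $U_0<1$.

The integral has dimension $k+1$. By (14), $\operatorname{Re}\Phi$ attains its maximum only at the real critical point. The Hessian of $\Phi$ in $(Y_1,\phi)$ there is real and negative definite. So the integral is asymptotic to a positive multiple of $e^{n\Phi_*}n^{-(k+1)/2}$. This proves the theorem, with $R=(2\pi)^\lambda e^{\Phi_*}$. $\square$

Lemma 5 and the Poincaré series are available for every class. The hypothesis on $D\cdot\delta$ serves to control the complex series (3) on the torus through the real critical point. To prove (1) for all ample classes by this method, one would need an analogue of (14) where the complex corrections are not negligible. We have not established this.
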